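# Estimation after Selection of the Largest Mean: A Cube-Root Law for the Post-Selection Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter is often estimated because its sample mean was the largest of $M$ candidates. Reporting that sample mean can inflate the mean squared error by a factor of order $\log M$. We determine how much of this inflation is unavoidable, allowing arbitrary dependence between the candidates and placing no unbiasedness constraint on the estimator. The answer involves the Fisher information $J$ that the averaged noise carries about its own scale. Over a broad class of noise models, the optimal inflation factor is of order $\min\{\log M,(J\log M)^{1/3}\}$. It is attained by an explicit estimator that needs neither held-out data nor the noise covariance. In a linear Gaussian model with $N$ snapshots and random gains, it follows that the selected parameter can be estimated consistently, uniformly over parameters and covariances, if and only if $\log M=o(N^2)$. Maximum likelihood requires $\log M=o(N)$.

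## I. Introduction

A receiver reports the gain of the strongest beam, a trial reports the effect of the best treatment, and an optimizer reports the value of the best solution. In each case the same data select a parameter and estimate it. The resulting optimism is known as the winner's curse. It is most severe when the candidates are numerous and dependent, as with the feasible solutions of a combinatorial problem.

Routtenberg and Tong [1] asked for the fundamental limits of such estimation in general parametric models. They adopted the post-selection mean squared error (PSMSE) and derived a Cramér–Rao-type bound for estimators that are unbiased given the selection. For Gaussian populations under the sample mean selection (SMS) rule, however, no such estimator exists [2], [3]. Their bound therefore leaves open how small the PSMSE can be and which estimator attains the limit.

### A. Summary of results

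We answer both questions, up to absolute constants, for the SMS rule. Consider $M$ parameters, $N$ snapshots, and the noise models of Section II with level $\sigma$ and scale information at most $J$. Theorem 3 shows that the minimax PSMSE over this class is of order

$$
\frac{\sigma^2}{N}\min\left\{\log M,\ (J\log M)^{1/3}\right\}. \tag{1}
$$

The error without selection is $\sigma^2/N$. The selected sample mean has worst-case error of order $\sigma^2\log M/N$, whatever the value of $J$. It is thus rate-optimal over the class exactly when $J$ is at least of order $\log^2M$. Section V draws three consequences.

- **Gaussian populations.** At a prescribed noise level, the factor $\log M$ is unavoidable. Yet for every parameter vector and covariance, the factor averaged over a fixed range of noise levels can be reduced to $(\log M)^{1/3}$. The exponent is optimal.
- **Random gains.** In a linear Gaussian model with independent random gains, the optimal factor is of order $\min\{\log M,(N\log M)^{1/3}\}$ for all $M$ and $N$.
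- **Low-rank noise.** For Gaussian noise of rank $d$, the factor can be reduced from $d$ to $d^{2/3}$ at every noise level and for any $M$.

The lower bound in (1) concerns the hardest model in the class. For Gaussian noise of rank $d$, we prove that our rate is optimal in third moment up to logarithms, but we locate the PSMSE exponent only between $1/2$ and $2/3$.

### B. Related works

For independent populations, Bayes and minimax questions were studied in [3], [4], and empirical Bayes corrections in [5], [6]. Shah and Li [7] recently obtained minimax rates for the expected reward of a selector, with $M$ fixed. Russo and Zou [8] bound the error of the uncorrected sample mean. Simultaneous, conditional, and hybrid confidence intervals are developed in [9]–[11]. To our knowledge, no earlier work gives a minimax rate for the selected parameter among many dependent candidates.

The closest estimators come from data-driven optimization. Ito, Yabe, and Fujimaki [12] estimate a derivative of the optimal value by perturbation and prove asymptotic unbiasedness. Gupta, Huang, and Rusmevichientong [13] bound the error of a related correction under stability or weak-coupling assumptions on the optimization problem. Finite differences of the optimal value also appear in [14]. We use this derivative idea without any assumption on the set of candidates.

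Our choice of step size follows the multiscale principle of Lepski [15] and Dümbgen [16]. Sign flips are a standard resampling device [17]. The use of convexity to control a derivative at most values of a parameter is familiar from spin glass theory [18].

### C. Organization and notations

Section II gives the model. Section III proves the lower bound, and Section IV constructs the estimator and establishes (1). Examples follow in Section V and conclusions in Section VI.

Vectors and matrices are set in boldface. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $a_+=\max(a,0)$. The standard normal density and upper tail are $\phi$ and $Q$. The Hellinger distance between random vectors with densities $p_1,p_2$ is $H=\|\sqrt{p_1}-\sqrt{p_2}\|_2$. Standard Gaussian inequalities are used as in [19].

## II. Problem formulation

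We observe

$$
\mathbf y[n]=\boldsymbol\theta+\mathbf w[n],\qquad n=1,\dots,N,
$$

where $\boldsymbol\theta\in\mathbb R^M$ is deterministic and the noise law does not depend on it. With $\bar{\mathbf y}$ the sample mean, the SMS rule is $\Psi=\arg\max_m\bar y_m$, ties going to the smallest index. The PSMSE of an estimator $\hat\theta$ is

$$
\mathrm E_{\boldsymbol\theta}\big[(\hat\theta-\theta_\Psi)^2\big].
$$

The index $m$ may label subsets, paths, or other feasible solutions, so singular covariances are allowed. Define the normalized noise $\mathbf z=(\sigma\sqrt N)^{-1}\sum_n\mathbf w[n]$. We use two conditions.

**C.1.** Given a latent variable $\tau$, which may be constant, the vectors $\mathbf w[n]$ are independent and each has the same law as its negative. Moreover, for every $f$ that is 1-Lipschitz in $\|\cdot\|_\infty$ and every real $t$,

$$
\mathrm E\Big[e^{t(f(\mathbf w[n])-\mathrm E[f(\mathbf w[n])\mid\tau])}\,\Big|\,\tau\Big]\le e^{\sigma^2t^2/2}.
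$$

**C.2.** For some $J\ge1$ and all real $t$, $\ H(\mathbf z,e^t\mathbf z)\le\frac12\sqrt J\,|t|$.

Condition C.1 holds for independent Gaussian snapshots with any covariance whose diagonal is at most $\sigma^2$. It also holds for independent symmetric snapshots in $[-\sigma,\sigma]^M$.

Suppose that $f$ depends on $k$ noise vectors and is $\ell$-Lipschitz in each. Applying C.1 to the increments of its Doob martingale gives

$$
\Pr\big(f-\mathrm E[f\mid\tau]>v\mid\tau\big)\le e^{-v^2/(2k\ell^2\sigma^2)},\qquad v\ge0. \tag{2}
$$

A *width* is any number $\omega\ge1$ such that $\mathrm E[\|\mathbf z\|_\infty^2\mid\tau]\le\omega^2$ almost surely. By (2), $\Pr(\|\mathbf z\|_\infty^2>v\mid\tau)\le2Me^{-v/2}$, so $\omega^2=2\log(2eM)$ is always valid. The uncorrected estimator satisfies

$$
\mathrm E_{\boldsymbol\theta}\big[(\bar y_\Psi-\theta_\Psi)^2\big]\le\omega^2\sigma^2/N. \tag{3}
$$

For a regular family, C.2 holds with $J$ equal to the Fisher information of $e^t\mathbf z$ about $t$. We need two cases.

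*1) Gaussian noise of rank $d$.* Here $H^2=2-2(\cosh t)^{-d/2}\le dt^2/2$, so $J=2d$ is valid.

*2) Random noise level.* Let $\mathbf z=e^u\mathbf z_0$, where $u$ is independent of $\mathbf z_0$ and has density

$$
q_\delta(u)=\frac2\delta\sin^2\frac{\pi u}\delta,\qquad 0\le u\le\delta.
$$

By data processing,

$$
H(\mathbf z,e^t\mathbf z)\le H(u,u+t)\le|t|\,\|(\sqrt{q_\delta})'\|_2=\pi|t|/\delta. \tag{4}
$$

Thus $J=4\pi^2/\delta^2$ is valid in every dimension.

## III. The lower bound for estimation after parameter selection

The bound comes from a prior under which the winner belongs to one of two groups with very different means, and the data cannot tell which. One such pair of groups is ambiguous only on a short interval of noise levels. We therefore use many pairs, together with a shared noise term that steers the selection toward the ambiguous pair.

**Theorem 1.** *Let $M\ge2$ and $0\le\Delta\le1$. There are a covariance $\boldsymbol\Sigma$ with diagonal at most $2$ and a prior on $\boldsymbol\theta$ with the following property. For every $s\in[1,1+\Delta]$, if $\mathbf x\sim\mathcal N(\boldsymbol\theta,s^2\boldsymbol\Sigma)$ and $\Psi=\arg\max_m x_m$, then every estimator has Bayes risk*

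$$
\mathrm E\big[(\hat\theta-\theta_\Psi)^2\big]\ge c\min\{\log M,(\Delta^{-2}\log M)^{1/3}\}. \tag{5}
$$

*The estimator may use $s$, $\boldsymbol\Sigma$, and the prior. For $\Delta=0$, the minimum is $\log M$ and one may take $\boldsymbol\Sigma=\mathbf I$.*

*Proof.* Let $b^2$ be $c_0$ times the minimum in (5), where $c_0$ is a small absolute constant. If $b$ is below a large absolute constant $b_0$, take $\boldsymbol\Sigma=\mathbf I$ and the prior $\mathcal N(\mathbf0,\mathbf I)$. Every posterior variance is then at least $1/2$, which proves (5). From now on let $b\ge b_0$.

We use the following bounds for $x\ge1$ and real $y$. The second follows from log-concavity of $Q$.

$$
\frac{\phi(x)}{2x}\le Q(x)\le\frac{\phi(x)}x,\qquad Q(x+y)\le Q(x)e^{-y\phi(x)/Q(x)}. \tag{6}
$$

*Construction.* Put

$$
r=\lfloor\Delta b^2\rfloor+1,\quad K=\lceil1/Q(b)\rceil,\quad L=\lceil1/Q(rb)\rceil,\quad\varepsilon=e^{-3b^2/8}.
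$$

Index the candidates by $(i,k,l)$, with $0\le i<r$, $1\le k\le K$, and $1\le l\le L$. We call $i$ the block. Let $s_i=1+i/b^2$. Independently for each $(i,k)$, let $\mu_{ik}$ equal $s_ib/2$ with probability $\varepsilon$ and $0$ otherwise. With independent standard normal variables $g_{ik},v_l$, set

$$
\theta_{ikl}=\mu_{ik}-ib-\frac{i^2}{2b},\qquad x_{ikl}=\theta_{ikl}+s\Big(g_{ik}+\frac ir v_l\Big).
$$

The diagonal of $\boldsymbol\Sigma$ is at most 2. By (6),

$$
\log(rKL)\le Cr^2b^2\le C(b^2+\Delta^2b^6)\le\log M
$$

if $c_0$ is small. We duplicate a coordinate as needed to obtain exactly $M$ candidates.

Fix $s$, and let $j=\lfloor b^2(s-1)\rfloor\le r-1$. Reveal all $v_l$ and all $u_{ik}=\mu_{ik}+sg_{ik}$ to the estimator. These variables determine $\mathbf x$ and $\Psi$. Given them, the posterior of $\mu_{ik}$ depends only on $u_{ik}$. We now define three independent events.

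*The shared noise.* Let $V=\max_l v_l$ and

$$
\mathcal E_1=\{rb\le V\le rb+1/(rb)\}.
$$

Each $v_l$ lies in this interval with probability at least $c/L$. It exceeds $rb$ with probability at most $\min(2/L,1/2)$. Hence $\Pr(\mathcal E_1)\ge c$.

On $\mathcal E_1$, write $V=rb+\upsilon/(rb)$ with $0\le\upsilon\le1$. The largest observation in block $i$ is $\max_k u_{ik}+o_i$, where

$$
o_i=\frac{it-i^2/2}{b},\qquad t=b^2(s-1)+\frac{s\upsilon}{r^2}\in[j,j+3].
$$

Writing $n=i-j$, we obtain

$$
o_j-o_i=\frac{n^2/2-n(t-j)}b\ge\frac{\gamma_n}b,\qquad\gamma_n=\frac{n^2}2-3|n|. \tag{7}
$$

*The other blocks.* Let $\mathcal E_2$ be the event that $u_{ik}<sb+\gamma_{i-j}/b$ for all $i\ne j$ and all $k$. Put $\gamma_n'=\gamma_n-|n|/2\ge-7$. Since $(s-s_i)b^2\ge-|n|$,

$$
p_n:=\Pr\Big(u_{ik}\ge sb+\frac{\gamma_n}b\Big)
\le Q\Big(b+\frac{\gamma_n'}{sb}\Big)+\varepsilon Q\Big(\frac b2+\frac{\gamma_n'}{sb}\Big)
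\le\frac CK e^{-\gamma_n'/4}. \tag{8}
$$

The last step uses (6), $1\le s\le2$, and $\varepsilon Q(b/2)\asymp Q(b)\asymp1/K$. For large $b_0$, all $p_n$ are at most $1/2$. Therefore

$$
\Pr(\mathcal E_2)\ge\exp\Big(-2K\sum_{n\ne0}p_n\Big)\ge c.
$$

*The ambiguous block.* Let $\mathcal E_3$ be the event that one $u_{jk}$ lies in $\mathcal I=[sb,sb+s/b]$ and all the other $u_{jk}$ are below $sb$. At a point $s(b+y/b)\in\mathcal I$, the two components of the density of $u_{jk}$ are

$$
\frac{1-\varepsilon}s\,\phi\Big(b+\frac yb\Big)
\quad\text{and}\quad
\frac\varepsilon s\,\phi\Big(\frac b2+\frac{(s-s_j)b}{2s}+\frac yb\Big). \tag{9}
$$

Both are of order $\phi(b)$, because $0\le(s-s_j)b^2\le1$ and $\varepsilon\phi(b/2)=\phi(b)$. Thus $\Pr(u_{jk}\in\mathcal I)\ge c/K$. By (8) with $n=0$,

$$
\Pr(\mathcal E_3)\ge K\cdot\frac cK\,(1-p_0)^{K-1}\ge c.
$$

The three events occur together with probability at least $c$. When they do, (7) shows that the selected candidate lies in block $j$ and has $u_{jk}\in\mathcal I$. By (9), both values of its $\mu_{jk}$ have posterior probability at least $c$. These values differ by at least $b/2$, so the posterior variance of $\theta_\Psi$ is at least $cb^2$. This proves (5).

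If $\Delta=0$, then $r=1$ and the index $l$ can be dropped. Choosing instead $b$ with $Q(b)=1/M$ gives $K=M$ and $\boldsymbol\Sigma=\mathbf I$. If $b\ge b_0$, then $b^2\asymp\log M$. Otherwise $M$ is bounded and the first paragraph applies. ∎

## IV. Post-selection estimation

### A. The sign-flip estimator

Reversing the signs of $k$ snapshots weakens the signal and leaves the noise law unchanged. The resulting drop in the maximum measures the true value of the winner. Define

$$
T_k=\frac1{2k}\left[\max_m\sum_{n=1}^Ny_m[n]-\max_m\Big(\sum_{n>k}y_m[n]-\sum_{n\le k}y_m[n]\Big)\right]. \tag{10}
$$

The next lemma shows that $T_k$ is as accurate as the mean of $k$ fresh observations of the winner, apart from a one-sided error.

**Lemma 1.** *Assume C.1, let $\omega$ be a width, and let $1\le k\le N/4$. Then*

$$
T_k=\theta_\Psi-D_k+\xi_k,
$$

*where*

$$
\Pr\Big(\pm\xi_k>\frac{v\sigma}{\sqrt k}\Big)\le e^{-v^2/2}\quad(v\ge0),\qquad 0\le D_k\le\frac{2\sigma}{\sqrt N}\|\mathbf z\|_\infty. \tag{11}
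$$

*If C.2 also holds, then*

$$
\mathrm E[D_k]\le\frac{6k}N\,\omega\sqrt J\,\frac\sigma{\sqrt N}. \tag{12}
$$

*Proof.* See Appendix A.

Although $D_k$ has a small mean, it may occasionally be large. Since it is nonnegative, a penalized maximum over several values of $k$ protects against these events.

Let $\kappa=\omega\sqrt J$. Let $k_0$ be the largest power of two not exceeding $N/(4\kappa^{2/3})$, and put $k_j=2^{-j}k_0$. The *sign-flip (SF) estimator* is

$$
\hat\theta^{(\mathrm{SF})}=\max_{0\le j\le\log_2k_0}\Big\{T_{k_j}-2\sigma\sqrt{j/k_j}\Big\}. \tag{13}
$$

**Theorem 2.** *Assume C.1 and C.2, with $J\le\omega^4$ and $N\ge4\omega^2$. For every $\boldsymbol\theta\in\mathbb R^M$,*

$$
\mathrm E_{\boldsymbol\theta}\big[|\hat\theta^{(\mathrm{SF})}-\theta_\Psi|^2\big]\le C\frac{\sigma^2}N(J\omega^2)^{1/3}, \tag{14}
$$

$$
\mathrm E_{\boldsymbol\theta}\big[|\hat\theta^{(\mathrm{SF})}-\theta_\Psi|^3\big]\le C\Big(\frac\sigma{\sqrt N}\Big)^3\omega\sqrt J\,\log^2(2\omega). \tag{15}
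$$

*Proof.* Since $1\le\kappa^{2/3}\le\omega^2\le N/4$, we have $1\le k_0\le N/4$. Rescale the data so that $\sigma^2=N$, and let $p\in\{2,3\}$. Put

$$
\nu_j=\sqrt{N/k_j}=2^{j/2}\nu_0,\qquad a_j=4\sqrt{j+1}\,\nu_j.
$$

Then $4\kappa^{2/3}\le\nu_0^2<8\kappa^{2/3}$ and $a_{j+1}\le2a_j$. Define

$$
\Xi=\max_j\big(|\xi_{k_j}|-2\sqrt j\,\nu_j\big)_+,\qquad G=\min_j(D_{k_j}+a_j).
$$

By Lemma 1, the $j$th term in (13) lies between $\theta_\Psi-D_{k_j}-a_j-\Xi$ and $\theta_\Psi+\Xi$. Hence

$$
|\hat\theta^{(\mathrm{SF})}-\theta_\Psi|\le\Xi+G. \tag{16}
$$

By (11), $\Pr(|\xi_{k_j}|>(2\sqrt j+v)\nu_j)\le2e^{-2j-v^2/2}$. Integrating over $v$ and summing over $j$ gives

$$
\mathrm E[\Xi^p]\le C\nu_0^p\sum_{j\ge0}2^{jp/2}e^{-2j}\le C\kappa^{p/3}. \tag{17}
$$

To bound $G$, let $j_1$ be the first index with $\nu_{j_1}\ge\omega$. It exists because the last $\nu_j$ equals $\sqrt N$, and it satisfies $j_1\le2\log_2\omega$. Consider the first $j\le j_1$ with $D_{k_j}\le a_j$.

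- If $j=0$, then $G\le2a_0$.
- If $j\ge1$, then $G\le2a_j\le4a_{j-1}$, and $D_{k_{j-1}}>a_{j-1}$.
- If there is no such $j$, then $D_{k_{j_1}}>a_{j_1}\ge4\omega$. By (11), $\|\mathbf z\|_\infty>2\omega$, and $G\le2D_{k_{j_1}}\le4\|\mathbf z\|_\infty\le8(\|\mathbf z\|_\infty-\omega)$.

Consequently,

$$
G^p\le(2a_0)^p+\sum_{j<j_1}(4a_j)^p\,\mathbf 1_{\{D_{k_j}>a_j\}}+8^p(\|\mathbf z\|_\infty-\omega)_+^p.
$$

By (2), $\Pr(\|\mathbf z\|_\infty>\omega+v)\le e^{-v^2/2}$, so the last term has expectation at most $C$. By (12) and Markov's inequality, $\Pr(D_{k_j}>a_j)\le6\kappa/(\nu_j^2a_j)$. Thus

$$
\mathrm E[G^p]\le C\kappa^{p/3}+C\kappa\sum_{j<j_1}(j+1)^{(p-1)/2}\nu_j^{p-3}.
$$

For $p=2$, the sum is at most $C/\nu_0\le C\kappa^{-1/3}$. For $p=3$, it is at most $C\log^2(2\omega)$. Combining these bounds with (16) and (17) proves the theorem. ∎

### B. The minimax PSMSE

Let $\mathcal P$ be the class of noise laws that satisfy C.1 and C.2 for given $M,N,\sigma,J$. Write $R(\hat\theta,P)=\sup_{\boldsymbol\theta}\mathrm E_{\boldsymbol\theta}[(\hat\theta-\theta_\Psi)^2]$ for the worst-case PSMSE under $P$.

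**Theorem 3 (Cube-root law).** *Let $M\ge2$, $J\ge100$, and $N\ge8\log(2eM)$. Then*

$$
\sup_{P\in\mathcal P}\inf_{\hat\theta}R(\hat\theta,P)\ \asymp\ \inf_{\hat\theta}\sup_{P\in\mathcal P}R(\hat\theta,P)\ \asymp\ \frac{\sigma^2}N\min\{\log M,(J\log M)^{1/3}\}.
$$

*Proof.* The first quantity is at most the second. For the upper bound, take $\omega^2=2\log(2eM)$. Use Theorem 2 when $J\le\omega^4$, and use (3) otherwise.

For the lower bound, put $\delta=2\pi/\sqrt J<\log2$ and $\Delta=e^\delta-1\asymp J^{-1/2}$. Take $\boldsymbol\Sigma$ from Theorem 1, and let

$$
\mathbf w[n]=\frac\sigma{2\sqrt2}\,e^u\mathbf g[n],
$$

where $u\sim q_\delta$ and the $\mathbf g[n]\sim\mathcal N(\mathbf0,\boldsymbol\Sigma)$ are all independent. Condition C.1 holds with $\tau=u$, and C.2 holds by (4).

Reveal $u$ to the estimator. Given $u$, the residuals $\mathbf y[n]-\bar{\mathbf y}$ are independent of $\bar{\mathbf y}$, and their law does not depend on $\boldsymbol\theta$. Theorem 1 therefore applies to $\mathbf x=2\sqrt{2N}\,\bar{\mathbf y}/\sigma$ with $s=e^u$. Its prior does not depend on $s$. Averaging (5) over $u$ gives the required lower bound on a Bayes risk, and hence on $R$. ∎

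### C. Practical implementation

The SF estimator uses only the values of $\log_2k_0+2$ maxima. An optimization routine can supply them without enumerating the candidates. Four variations are useful.

*1) Few snapshots.* For Gaussian noise with known covariance $\boldsymbol\Sigma$, the condition on $N$ is unnecessary. Draw independent $\mathbf v[n]\sim\mathcal N(\mathbf0,N'\boldsymbol\Sigma/N)$ for $n\le N'$. The vectors $\bar{\mathbf y}+\mathbf v[n]-\bar{\mathbf v}$ are independent $\mathcal N(\boldsymbol\theta,N'\boldsymbol\Sigma/N)$ snapshots with the original sample mean. Neither $\Psi$ nor the ratio $\sigma^2/N$ changes, and $N'$ is arbitrary.

*2) Asymmetric noise.* Symmetry can be dropped if the snapshots are independent with known zero-mean noise laws. Form the second maximum in (10) by replacing $2k$ snapshots with independent simulated noise. Then $\xi_k$ is a centered function of $4k$ vectors and is $1/(2k)$-Lipschitz in each. Lemma 1 holds with the same constants.

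*3) Unknown $J$ and $\omega$.* Take $k_0$ to be the largest power of two not exceeding $N/4$. The original grid then starts at an index $j_0\le C\log(2\kappa)$. In the proof of Theorem 2, $\mathrm E[\Xi^2]$ is now bounded by $C$, and $G$ grows by a factor of at most $\sqrt{j_0+1}$. So (14) holds with an extra factor $\log(2\kappa)$.

*4) Lower confidence bounds.* For $0<\alpha<1$, replace the penalty in (13) by $\sigma\sqrt{(4j+2\log(2/\alpha))/k_j}$. By (11), the result exceeds $\theta_\Psi$ with probability at most $\frac\alpha2\sum_je^{-2j}\le\alpha$. This coverage needs only C.1. Under the assumptions of Theorem 2, the same proof gives (14) with a constant depending on $\alpha$.

## V. Examples

Throughout this section, $\boldsymbol\Sigma$ has diagonal at most $\sigma^2$.

### A. Gaussian populations across noise levels

For $M$ independent Gaussian populations with common variance $\sigma^2$, Theorem 1 with $\Delta=0$ and (3) show that the minimax PSMSE is of order $\sigma^2\log M/N$. However, no parameter vector is this hard at many noise levels.

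Let $\mathbf w[n]\sim\mathcal N(\mathbf0,e^{2u}\boldsymbol\Sigma)$ be independent, with $N\ge8\log(2eM)$. Write $R(\boldsymbol\theta,u)$ for the PSMSE at the deterministic level $u$. By (4) and Theorem 3, a single estimator, which uses neither $u$ nor $\boldsymbol\Sigma$, satisfies

$$
\int_0^{1/2}R(\boldsymbol\theta,u)\,q_{1/2}(u)\,du\le C\frac{\sigma^2}N(\log M)^{1/3}
$$

for every $\boldsymbol\theta$ and $\boldsymbol\Sigma$. By Theorem 1, there is a covariance for which no estimator improves this order uniformly in $\boldsymbol\theta$, even with $u$ and $\boldsymbol\Sigma$ known.

### B. Linear Gaussian model with random gains

Consider independent, identically distributed observations $(h_n,\mathbf y[n])$ with

$$
\mathbf y[n]=h_n\boldsymbol\theta+\mathbf w[n],\qquad\mathbf w[n]\sim\mathcal N(\mathbf0,\boldsymbol\Sigma),\qquad\log h_n\sim q_{1/2}.
$$

The gains are independent of the noise, and $\boldsymbol\Sigma$ is known. This describes a fading channel with known gains, or a regression of $M$ responses on one random covariate. The rule $\Psi$ selects the largest entry of the maximum-likelihood (ML) estimate $\tilde{\boldsymbol\theta}=\sum_nh_n\mathbf y[n]/\sum_nh_n^2$.

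**Corollary 1.** *For all $M\ge2$ and $N\ge1$,*

$$
\sup_{\boldsymbol\Sigma}\inf_{\hat\theta}\sup_{\boldsymbol\theta}\mathrm E_{\boldsymbol\theta}\big[(\hat\theta-\theta_\Psi)^2\big]\asymp\sigma^2\min\left\{\frac{\log M}N,\Big(\frac{\log M}{N^2}\Big)^{1/3}\right\}.
$$

*Proof.* Given the gains, $\tilde{\boldsymbol\theta}$ is sufficient and has law $\mathcal N(\boldsymbol\theta,\boldsymbol\Sigma/\sum_nh_n^2)$. Generate snapshots with sample mean $\tilde{\boldsymbol\theta}$ as in Section IV-C. Since $h_n\ge1$, they satisfy C.1 with the same ratio $\sigma^2/N$, taking the gains as $\tau$.

Shifting every log-gain by $-t$ multiplies the ML error by $e^t$ in law. Squared Hellinger distance is subadditive over products, so (4) gives C.2 with $J=16\pi^2N$. Theorem 3 yields the upper bound.

For the lower bound, $N^{-1}\sum_nh_n^2$ lies in $[1,e]$ and has variance at most $1/N$. By Chebyshev's inequality, with probability at least $3/4$ the level $(\sum_nh_n^2)^{-1/2}$ lies in a fixed interval $[s_0,(1+\Delta)s_0]$, where $\Delta=\min(1,2/\sqrt N)$. Apply Theorem 1, rescaled by $s_0$, on this event. ∎

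Thus, as $N\to\infty$ with $\sigma$ fixed, the worst-case PSMSE can be made to vanish exactly when $\log M=o(N^2)$. The ML estimator needs $\log M=o(N)$, as the case $\boldsymbol\theta=\mathbf0$, $\boldsymbol\Sigma=\sigma^2\mathbf I$ shows. With constant gains, every estimator needs $\log M=o(N)$ by Section V-A.

### C. Low-rank noise and combinatorial selection

Let the noise be Gaussian with a known covariance of rank at most $d$, where $d\ge2$. Then $J=2d$ and $\omega^2=d$ are valid. In units where $\sigma^2/N=1$, Theorem 2 gives

$$
\mathrm E\big[|\hat\theta^{(\mathrm{SF})}-\theta_\Psi|^2\big]\le Cd^{2/3},\qquad
\mathrm E\big[|\hat\theta^{(\mathrm{SF})}-\theta_\Psi|^3\big]\le Cd\log^2d. \tag{18}
$$

These bounds hold for every $M$ and $\boldsymbol\theta$, with no randomness in the noise level.

For example, suppose that a linear objective is maximized over an arbitrary finite subset of $[-1,1]^d$, and that its coefficients are observed once in independent standard Gaussian noise. Then $\sigma^2=d$. The in-sample value can be wrong by order $d$. By (18), the true value of the chosen solution can be estimated with root mean squared error $O(d^{5/6})$, using $O(\log d)$ optimizations. The rates in [13] are faster, but they require weak coupling.

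**Proposition 1.** *For all large $d$, there are a covariance $\boldsymbol\Sigma$ with unit diagonal and rank at most $d$, and a prior, such that every estimator based on $\mathbf x\sim\mathcal N(\boldsymbol\theta,\boldsymbol\Sigma)$ satisfies*

$$
\mathrm E\big[|\hat\theta-\theta_\Psi|^p\big]\ge c\,d^{(p-1)/2},\qquad p=2,3.
$$

*Proof.* See Appendix B.

The third-moment bound in (18) is therefore optimal up to its logarithmic factor.

## VI. Conclusion

For selection of the largest mean among arbitrarily dependent candidates, the minimax PSMSE over the models considered here is given by (1). When the scale information is small compared with $\log^2M$, most of the winner's curse can be removed using the selection data alone. The sign-flip estimator does so at the optimal rate. The exact PSMSE exponent for Gaussian noise of rank $d$ at a fixed level remains open.

## Appendix A: Proof of Lemma 1

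Rescale so that $\sigma^2=N$, which gives $\bar{\mathbf y}=\boldsymbol\theta+\mathbf z$. Put $\eta=2k/N\le1/2$ and $\beta=1-\eta$. Let $F(t)=\max_m(t\theta_m+z_m)$, and let $\mathbf z'$ be obtained from $\mathbf z$ by reversing the signs of $\mathbf w[1],\dots,\mathbf w[k]$. Then $T_k=\theta_\Psi-D_k+\xi_k$, with

$$
D_k=\theta_\Psi-\frac{F(1)-F(\beta)}\eta,\qquad
\xi_k=\frac{F(\beta)-\max_m(\beta\theta_m+z_m')}\eta.
$$

Condition on $\tau$ and on $\mathbf w[n]$ for $n>k$. The variable $\xi_k$ is an odd function of the first $k$ noise vectors, so it has conditional mean zero. It is Lipschitz in each of them with constant $2/(N\eta)=1/k$. Inequality (2) gives the tail bound in (11).

Since $F(\beta)\ge\beta\theta_\Psi+z_\Psi=F(1)-\eta\theta_\Psi$, we have $D_k\ge0$. With $\Psi'=\arg\max_m(\beta\theta_m+z_m)$,

$$
F(\beta)=\beta(\theta_{\Psi'}+z_{\Psi'})+\eta z_{\Psi'}\le\beta F(1)+\eta z_{\Psi'}.
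$$

It follows that

$$
D_k\le z_{\Psi'}-z_\Psi\le2\|\mathbf z\|_\infty. \tag{19}
$$

Let $\zeta(\mathbf z)$ be the coordinate of $\mathbf z$ at the index $\arg\max_m(\theta_m+z_m)$. Then $z_\Psi=\zeta(\mathbf z)$, $z_{\Psi'}=\beta\zeta(\mathbf z/\beta)$, and $|\zeta(\mathbf z)|\le\|\mathbf z\|_\infty$. For any densities $p_1,p_2$, the Cauchy–Schwarz inequality gives

$$
\Big|\int\zeta\,(p_1-p_2)\Big|\le\|\sqrt{p_1}-\sqrt{p_2}\|_2\big(\|\zeta\sqrt{p_1}\|_2+\|\zeta\sqrt{p_2}\|_2\big).
$$

Apply this to the laws of $\mathbf z/\beta$ and $\mathbf z$. By (19) and C.2,

$$
\begin{aligned}
\mathrm E[D_k]&\le\beta\big(\mathrm E[\zeta(\mathbf z/\beta)]-\mathrm E[\zeta(\mathbf z)]\big)-\eta\,\mathrm E[\zeta(\mathbf z)]\\
&\le\beta\,\frac{\sqrt J}2\log\frac1\beta\,\Big(\frac\omega\beta+\omega\Big)+\eta\omega\ \le\ 3\eta\,\omega\sqrt J.
\end{aligned}
$$

The last step uses $\log(1/\beta)\le2\eta$ and $J\ge1$. This is (12). ∎

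## Appendix B: Proof of Proposition 1

We place an error-correcting code at its decoding threshold. By the Gilbert–Varshamov bound, for large $d$ there is a binary linear code of length $d$ with relative distance at least $1/4$ and size $M\ge2^{d/8}$. Write its words as unit vectors $\mathbf t_m\in\{\pm d^{-1/2}\}^d$, so that $\mathbf t_m^T\mathbf t_l\le1/2$ for $m\ne l$.

Let $I$ be a uniform index and let $\mathbf g\sim\mathcal N(\mathbf0,\mathbf I_d)$ be independent of it. For an amplitude $a>0$, set

$$
\theta_m=a\,\mathbf t_m^T\mathbf t_I,\qquad x_m=\mathbf t_m^T(a\mathbf t_I+\mathbf g).
$$

Reveal $a\mathbf t_I+\mathbf g$ to the estimator. The posterior probabilities of $I$ are $p_m\propto e^{ax_m}$. Put $p_*=\max_mp_m=p_\Psi$. The target equals $a$ with posterior probability $p_*$ and is at most $a/2$ otherwise. Hence

$$
\mathrm E\big[|\hat\theta-\theta_\Psi|^p\big]\ge(a/4)^p\,\mathrm E[p_*(1-p_*)]. \tag{20}
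$$

Up to a null event, $\Psi=I$ exactly when $a>A$, where

$$
A=\max_{l\ne I}\frac{(\mathbf t_l-\mathbf t_I)^T\mathbf g}{1-\mathbf t_l^T\mathbf t_I}.
$$

By linearity of the code, the law of $A$ does not depend on $I$. Its Lipschitz constant in $\mathbf g$ is at most $\max_{l\ne I}2/\|\mathbf t_l-\mathbf t_I\|_2\le2$.

The median $\bar A$ is of order $\sqrt d$. The upper bound follows from $A\le2\|\mathbf g\|_2$. The lower bound follows from Sudakov's inequality and Gaussian concentration, since the words are 1-separated and the denominators are at most 2.

Concentration about the median now shows that $\Pr(\Psi=I)\le0.1$ at $a=\bar A-4$, and that $\Pr(\Psi=I)\ge0.9$ at $a=\bar A+4$. Define $S(a)=\mathrm E[p_I]=\mathrm E[\sum_mp_m^2]$. Since $\mathrm E[p_*]=\Pr(\Psi=I)$,

$$
\Pr(\Psi=I)^2\le S(a)\le\Pr(\Psi=I).
$$

Thus $S'(a)\ge0.7/8$ for some $a\in[\bar A-4,\bar A+4]$.

On the other hand, for fixed $I$ and $\mathbf g$,

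$$
\Big|\frac{\partial p_I}{\partial a}\Big|
=p_I\Big|\sum_lp_l(\mathbf t_I-\mathbf t_l)^T(2a\mathbf t_I+\mathbf g)\Big|
\le2p_I(1-p_I)(2a+\|\mathbf g\|_2).
$$

Also,

$$
\mathrm E[p_I(1-p_I)]=\mathrm E\Big[\sum_mp_m^2(1-p_m)\Big]\le2\,\mathrm E[p_*(1-p_*)].
$$

At the chosen amplitude, it follows that

$$
\frac{0.7}8\le C\sqrt d\,\mathrm E[p_*(1-p_*)]+\mathrm E\big[\|\mathbf g\|_2\mathbf 1_{\{\|\mathbf g\|_2>2\sqrt d\}}\big].
$$

The last term tends to zero as $d\to\infty$, so $\mathrm E[p_*(1-p_*)]\ge c/\sqrt d$ for large $d$. Substituting this and $a\asymp\sqrt d$ into (20) completes the proof. ∎
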